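# A short proof of global existence for chemotaxis with local sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desvillettes, Laurençot, Trescases and Winkler proved that the system $u_t=\Delta(u\gamma(v))$, $\varepsilon v_t=\Delta v-v+u$ has global very weak solutions when $\gamma$ is continuous, bounded and decays at most algebraically. We give a short proof that uses neither a previous nonlinear existence theorem nor maximal parabolic regularity. Its main step is a Hardy inequality obtained by completing a square. The proof also shows that $v$ is exponentially integrable, and that existence needs no restriction on the decay of $\gamma$.

## 1. The result

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain and let $\varepsilon>0$. Write $Q_T=(0,T)\times\Omega$, and let $A=I-\Delta$ with Neumann boundary conditions. We consider the Neumann problem

$$
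\partial_tu=\Delta(u\gamma(v)),\qquad \varepsilon\partial_tv+Av=u,\qquad (u,v)(0)=(u^{in},v^{in}). \tag{1}
$$

As in [1], a *global very weak solution* is a pair with $u\ge0$ and $v>0$ a.e., with $u,v,u\gamma(v)\in L^1(Q_T)$ for all $T$, such that

$$
\begin{aligned}
-\iint u\,\partial_t\zeta-\int u^{in}\zeta(0)&=\iint u\gamma(v)\,\Delta\zeta,\\
-\varepsilon\iint v\,\partial_t\zeta-\varepsilon\int v^{in}\zeta(0)&=\iint (u\zeta-vA\zeta)
\end{aligned} \tag{2}
$$

for all $\zeta\in C_c^\infty([0,\infty)\times\overline\Omega)$ with zero normal derivative. We leave aside the data $(0,0)$, whose solution is $(0,0)$.

**Theorem 1.** *Let $\gamma:[0,\infty)\to(0,K]$ be continuous. Let $u^{in}\in L^{p_0}(\Omega)$, $p_0>N/2$, and $v^{in}\in L^\infty(\Omega)$ be nonnegative and not both zero. Put $m=\int u^{in}$. Then (1) has a global very weak solution with the following properties.*

**(a)** *We have $\|u(t)\|_1=m$ for a.e. $t>0$. For every $T>0$ there is $M>0$ such that*

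$$
u\in L^\infty(0,T;(H^1)'),\quad u\sqrt{\gamma(v)}\in L^2(Q_T),\quad v\in L^2(0,T;H^1),\quad e^{v/M}\in L^\infty(0,T;L^2).
$$

*In particular, $v\in L^\infty(0,T;L^q)$ for all $q<\infty$. If $N\le3$, then also $v\in L^\infty(0,\infty;L^2)$.*

**(b)** *Suppose in addition that, for some $K_1>0$ and $k\ge0$,*

$$
1/\gamma(z)\le K_1(1+z)^k\qquad(z>0). \tag{3}
$$

*Then $u\in L^2(0,T;L^p)\subset L^p(Q_T)$ for all $p\in(1,2)$ and $T>0$. If moreover $v^{in}\in W^{1,q}$ for some $q\in(1,2)$, then $v\in L^\infty(0,T;W^{1,q})$ for all $T>0$.*

This contains the main theorem of [1], namely Theorem 1.2, with one necessary correction. The statement in [1] lists $v\in L^\infty(0,\infty;L^2)$ in every dimension, whereas its proof gives $v\in L^\infty(0,T;L^2)$ for each $T$. We prove the printed bound for $N\le3$. The appendix shows that it is false for every $N\ge4$. The proof of Theorem 1 does not use the appendix.

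### Previous results

Weak solutions were constructed by:

- Tao and Winkler [2], for smooth motilities bounded above and away from zero;
- Burger, Laurençot and Trescases [3], for $\gamma(z)=e^{-z}$;
- Li and Jiang [4], for $\gamma\in C^3$ with $\varepsilon\sup\gamma<1$.

For $\gamma\in C^3$ and more regular data, global classical solutions are known when $\gamma$ decreases to zero [6, 7], when $\varepsilon\limsup_{z\to\infty}\gamma(z)<1$ [8], and when $\gamma$ is nondegenerate at infinity [8, 9].

None of these results covers the continuous motilities of [1], and I know of no proof of that theorem other than the original one. There, (3) is assumed throughout, and the authors remark that it is probably technical.

### What is new

| Task | Proof in [1] | Proof here |
|---|---|---|
| Approximate solutions | Regularize $\gamma$ and the data, then invoke the nonlinear existence theorem of [2] | Two linear Lax–Milgram problems per time step |
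| Bounds on $v$ | An energy estimate, then maximal $L^q$ regularity for a second potential $A^{-1}v$ | One test function, $e^{2v/M}$ |
| Compactness | Three time-derivative bounds, each followed by the Aubin–Lions–Simon theorem | Uniform integrability of $u$ and Fourier coefficients of $v$ |

The key observation is that a bound on $A^{-1}u$ makes $u$ a Hardy weight: $\int u\phi^2\le M\|\phi\|_{H^1}^2$. Diffusion therefore absorbs the source in the equation for $v$. Existence without (3) and the exponential bound come as by-products.

Several ingredients are known.

- The pointwise bound on $A^{-1}u$ is due to Fujie and Jiang [5, 6], and the duality estimate appears in [2, 3]. Both are used in [1], and both are reproved in Step 2.
- The completion of the square in Step 3 is Picone's classical identity.
- Exponential functionals are familiar from reaction–diffusion systems [10].
- A linearly implicit time step is used in the finite volume scheme of [11], which is analysed for $\gamma(z)=e^{-z}$.

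## 2. Proof of Theorem 1

We use three textbook facts about linear Neumann problems.

**(L1)** Let $b,1/b,f\in L^\infty(\Omega)$ be nonnegative. Then $bz-\Delta z=f$ has a unique weak solution $z\in H^1$, and $0\le z\le\|f/b\|_\infty$. This is the Lax–Milgram lemma together with the weak maximum principle.

**(L2)** For $p_0>N/2$, we have $\|A^{-1}f\|_\infty\le C\|f\|_{p_0}$.

**(L3)** The semigroup $S(t)=e^{-tA/\varepsilon}$ has a strictly positive kernel, is a contraction on every $L^q$, and satisfies
$$\|S(t)f\|_2\le C(1+t^{-N/4})e^{-t/\varepsilon}\|f\|_1.$$
For $1<q<\infty$ and $0<t\le T$,
$$\|S(t)f\|_{W^{1,q}}\le C\|f\|_{W^{1,q}},\qquad \|S(t)f\|_{W^{1,q}}\le Ct^{-1/2}\|f\|_q .$$
See [12, 13]. This fact is needed only in Step 5.

### Step 1. A linear scheme

Let $0<\tau<\min\{1,1/(2K)\}$. Set $u_0=\min\{u^{in},1/\tau\}$ and $v_0=v^{in}$. For $n\ge1$, solve successively

$$
\varepsilon(v_n-v_{n-1})+\tau Av_n=\tau u_{n-1}, \tag{4}
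$$

$$
u_n-u_{n-1}=\tau\Delta g_n,\qquad g_n=\gamma(v_n)u_n. \tag{5}
$$

By (L1), equation (4) has a bounded nonnegative solution $v_n\in H^1$. Hence $\gamma(v_n)$ is bounded away from zero. Equation (5) is then (L1) for the unknown $g_n\in H^1$, with $b=1/(\tau\gamma(v_n))$ and $f=u_{n-1}/\tau$. So $u_n$ is bounded and nonnegative, and the construction continues. Testing (5) with $1$ gives $\int u_n=\int u_0\le m$.

Fix $T>0$. From now on $n\tau\le T+1$, sums run over such $n\ge1$, and constants are independent of $n$ and $\tau$.

### Step 2. The potential of $u$

Let $w_n=A^{-1}u_n\ge0$. Apply $A^{-1}$ to (5), using $\Delta=I-A$ and $g_n\le Ku_n$:

$$
w_n-w_{n-1}+\tau g_n=\tau A^{-1}g_n\le\tau Kw_n. \tag{6}
$$

Dropping $\tau g_n$ gives $w_n\le(1-\tau K)^{-n}w_0\le e^{2K(T+1)}w_0$. By (L2), there is therefore a constant $M$ such that

$$
1+w_n\le M,\qquad \|u_n\|_{(H^1)'}^2=\|w_n\|_{H^1}^2=\int u_nw_n\le Mm. \tag{7}
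$$

Now multiply (6) by $u_n$ and integrate. The right side is at most $\tau KMm$, and

$$
\int u_n(w_n-w_{n-1})=(w_n,w_n-w_{n-1})_{H^1}\ge\tfrac12\|w_n\|_{H^1}^2-\tfrac12\|w_{n-1}\|_{H^1}^2 .
$$

Summing over $n$ gives

$$
\tau\sum_n\int\gamma(v_n)u_n^2\le C. \tag{8}
$$

### Step 3. A Hardy inequality and the bounds on $v$

Let $\phi\in H^1\cap L^\infty$. Test $Aw_n=u_n$ with $\phi^2/(1+w_n)$ and complete the square:

$$
\int\frac{u_n\phi^2}{1+w_n}
=\int\left(|\nabla\phi|^2-\Big|\nabla\phi-\frac{\phi\nabla w_n}{1+w_n}\Big|^2+\frac{w_n\phi^2}{1+w_n}\right)\le\|\phi\|_{H^1}^2 .
$$

By (7), it follows that

$$
\int u_n\phi^2\le M\|\phi\|_{H^1}^2\qquad(n\ge0). \tag{9}
$$

Put $\phi_n=e^{v_n/M}$ and test (4) with $\frac2M\phi_n^2$. Convexity of the exponential gives $\frac2M(v_n-v_{n-1})\phi_n^2\ge\phi_n^2-\phi_{n-1}^2$. Hence, by (9),

$$
\frac\varepsilon\tau\big(\|\phi_n\|_2^2-\|\phi_{n-1}\|_2^2\big)+4\|\nabla\phi_n\|_2^2+\int\frac{2v_n}M\phi_n^2
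\le\frac2M\int u_{n-1}\phi_n^2\le2\|\phi_n\|_{H^1}^2 .
$$

The inequality $se^s\ge4e^s-e^3$, applied with $s=2v_n/M$, turns this into

$$
\varepsilon\big(\|\phi_n\|_2^2-\|\phi_{n-1}\|_2^2\big)+2\tau\|\phi_n\|_{H^1}^2\le\tau e^3|\Omega| .
$$

Since $v^{in}$ is bounded, summation bounds both $\max_n\|\phi_n\|_2^2$ and $\tau\sum_n\|\phi_n\|_{H^1}^2$. We have $v_n\le M\phi_n$ and $|\nabla v_n|\le M|\nabla\phi_n|$. Using (9) once more, we conclude that

$$
\max_n\int e^{2v_n/M}+\tau\sum_n\|v_n\|_{H^1}^2+\tau\sum_n\int u_ne^{2v_n/M}\le C. \tag{10}
$$

### Step 4. Passage to the limit

Let $(u^\tau,v^\tau)=(u_n,v_n)$ on $((n-1)\tau,n\tau]$.

*The family $(u^\tau)$ is uniformly integrable on $Q_T$.* Let $E\subset Q_T$ be measurable and let $R>0$. Split $E$ according to whether $v^\tau\le R$ or $v^\tau>R$. Then (8) and (10) give

$$
\iint_Eu^\tau\le\Big(\frac{C|E|}{\min_{[0,R]}\gamma}\Big)^{1/2}+Ce^{-2R/M}.
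$$

Choose first $R$ large and then $|E|$ small.

*The family $(v^\tau)$ is relatively compact in $L^2(Q_T)$.* Let $(e_j)$ be an orthonormal basis of $L^2(\Omega)$ with $Ae_j=\lambda_je_j$ and $\lambda_j\uparrow\infty$. By (4) and (10),

$$
\varepsilon\Big|\int(v_n-v_{n-1})e_j\Big|\le\tau\big(\lambda_j\|v_n\|_2+m\|e_j\|_\infty\big)\le C_j\tau .
$$

Each Fourier coefficient of $v^\tau$ is thus bounded in $BV(0,T)$, and so is relatively compact in $L^2(0,T)$. By (10), the modes $j\ge J$ contribute at most $C/\lambda_J$ to $\|v^\tau\|_{L^2(Q_T)}^2$. This proves the claim.

The Dunford–Pettis theorem and a diagonal argument give a sequence $\tau\to0$ along which, for every $T$,

$$
u^\tau\rightharpoonup u\ \text{ in }L^1(Q_T),\qquad v^\tau\to v\ \text{ in }L^2(Q_T)\text{ and a.e.}
$$

Let $\beta$ be bounded and continuous. By Egorov's theorem and uniform integrability, $u^\tau(\beta(v^\tau)-\beta(v))\to0$ in $L^1(Q_T)$. Therefore

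$$
u^\tau\beta(v^\tau)\rightharpoonup u\beta(v)\quad\text{in }L^1(Q_T). \tag{11}
$$

Test (4) and (5) with $\zeta((n-1)\tau)$ and sum by parts in $n$. Since $\zeta$ is smooth and $u_n,v_n$ are bounded in $L^1$, the pair $(u^\tau,v^\tau)$ satisfies (2), with $u_0$ in place of $u^{in}$, up to an error $O(\tau)$. As $u_0\to u^{in}$ in $L^1$, (11) with $\beta=\gamma$ shows that $(u,v)$ satisfies (2).

Nonnegativity passes to the limit, and $\int u(t)=m$ for a.e. $t$. The four inclusions displayed in (a) follow from (7), (8) and (10), by weak lower semicontinuity, Fatou's lemma, and (11) with $\beta=\sqrt\gamma$.

### Step 5. The remaining properties

Testing the second identity in (2) with functions $\chi(t)e_j(x)$ gives Duhamel's formula

$$
v(t)=S(t)v^{in}+\frac1\varepsilon\int_0^tS(t-s)u(s)\,ds. \tag{12}
$$

Since $v^{in}\ne0$ or $m>0$, (L3) shows that $v>0$ a.e. If $N\le3$, the function $(1+t^{-N/4})e^{-t/\varepsilon}$ is integrable on $(0,\infty)$. Together with $\|u(s)\|_1=m$, this gives $v\in L^\infty(0,\infty;L^2)$. Existence and (a) are proved.

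Now assume (3). By (a), $\gamma(v)^{-1/2}\in L^\infty(0,T;L^r)$ for every $r<\infty$. For $1<p<2$, Hölder's inequality

$$
\|u\|_p\le\|u\sqrt{\gamma(v)}\|_2\,\|\gamma(v)^{-1/2}\|_{2p/(2-p)}
$$

then gives $u\in L^2(0,T;L^p)$.

Finally, let $v^{in}\in W^{1,q}$ and choose $p\in(q,2)$. By interpolation, $\|u\|_q\le m^{1-\alpha}\|u\|_p^\alpha$ for some $\alpha\in(0,1)$. Thus $u\in L^r(0,T;L^q)$ with $r=2/\alpha>2$. The conjugate exponent satisfies $r'<2$, so (12) and (L3) give, for a.e. $t<T$,

$$
\|v(t)\|_{W^{1,q}}\le C\|v^{in}\|_{W^{1,q}}+C\|s^{-1/2}\|_{L^{r'}(0,T)}\|u\|_{L^r(0,T;L^q)}<\infty .
$$

This proves (b) and completes the proof of Theorem 1. ∎

## Appendix. The time-uniform $L^2$ bound fails for $N\ge4$

The only purpose of this appendix is to show that the correction to the statement in [1] is necessary.

**Proposition 2.** *Let $N\ge4$, let $\Omega$ be the unit ball, and let $\varepsilon=1$. There are $k\ge2$ and smooth nonnegative data with the following property. For $\gamma(z)=(1+z)^{-k}$, every global very weak solution with $u\sqrt{\gamma(v)}\in L^2(Q_T)$ for all $T$ satisfies $v\notin L^\infty(0,\infty;L^2)$.*

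We use the following theorem of Fujie and Senba [7, Theorem 1.1]. Suppose that $N\ge3$, $\varepsilon=1$, and that $\gamma\in C^3([0,\infty))$ is positive, nonincreasing and tends to $0$. Then nonnegative data in $W^{1,p}$, $p>N$, with $u^{in}\not\equiv0$ give a unique global classical solution in $C([0,\infty);W^{1,p})^2$.

The comparison in Step A follows [6]. Step C is a moment argument in the spirit of Nagai [14].

**Proof.** Let $\sigma=|\partial\Omega|$. Take a radial $u^{in}\in C_c^\infty(B_{r_0})$ with $u^{in}\ge0$ and $\int u^{in}=\sigma$, and put $v^{in}=A^{-1}u^{in}$. The numbers $k\ge2$ and $r_0<1/2$ will be chosen depending only on $N$. Given a solution as in the statement, put $g=u\gamma(v)\in L^2(Q_T)$ and $w=A^{-1}u$.

**Step A. We have $|v-w|\le1$.** Testing the first identity in (2) with $A^{-1}\zeta$ gives

$$
\partial_tw=A^{-1}g-g,\qquad w(0)=v^{in}. \tag{13}
$$

Write $Df(t)=\int_0^tS(t-s)f(s)\,ds$. We have $(\partial_t+A)(v-w)=g-A^{-1}g$ with zero initial value. Hence $v-w=Dg-A^{-1}Dg$. Since $Dg\ge0$, it suffices to prove $Dg\le1$.

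Let $\Gamma(z)=\int_0^z\gamma$, so that $0\le\Gamma\le1$. For $0\le f\in C_c^\infty(Q_T)$ and $z=S(\cdot)v^{in}+Df$,

$$
(\partial_t+A)\Gamma(z)=\gamma(z)f-\gamma'(z)|\nabla z|^2+\Gamma(z)-z\gamma(z)\ge\gamma(z)f .
$$

By comparison, $D(\gamma(z)f)\le\Gamma(z)\le1$. Let $f\to u$ in $L^1(Q_T)$. Then $z\to v$ and $\gamma(z)f\to g$ in $L^1(Q_T)$, so $Dg\le1$.

**Step B. The solution is classical and radial.** By (13), $\partial_tw\le w$. Thus $w$ and $v$ are bounded on $Q_T$. Consequently $\gamma(v)\ge c_T>0$ there, and $u\in L^2(Q_T)$. In particular $v,w\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$.

Let $(\bar u,\bar v)$ be the classical solution, which is radial by uniqueness. Put

$$
U=u-\bar u,\quad V=v-\bar v,\quad W=A^{-1}U,\quad G=\gamma(v)U+\bar u\,(\gamma(v)-\gamma(\bar v)).
$$

Then $\partial_tW=A^{-1}G-G$ and $\partial_tV+AV=U$, so

$$
\frac12\frac d{dt}\big(\|W\|_{H^1}^2+\|V\|_2^2\big)=\int G(W-U)+(W-V,V)_{H^1}\le C_T\big(\|W\|_{H^1}^2+\|V\|_2^2\big).
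$$

Here we used $|G-\gamma(v)U|\le C_T|V|$ and Young's inequality, absorbing the terms containing $U$ into $-\int\gamma(v)U^2$. Gronwall's lemma gives $(u,v)=(\bar u,\bar v)$.

**Step C. Mass reaches arbitrarily small scales.** From now on, $c$ and $C$ are positive constants depending only on $N$. We often suppress $t$. Put

$$
\mu(\rho)=\frac1\sigma\int_{B_\rho}u,\qquad \nu(\rho)=\frac1\sigma\int_{B_\rho}w .
$$

Both lie in $[0,1]$, and $\rho^{N-1}\partial_\rho w=\nu-\mu$. So $|\partial_\rho w|\le\rho^{1-N}$. Together with $\int w=\sigma$, this gives successively

$$
w\le C\rho^{2-N},\qquad \nu\le C\rho^2,\qquad \partial_\rho w\le-\mu(\rho)\rho^{1-N}+C\rho^{3-N}. \tag{14}
$$

Define

$$
\psi(s)=(1+s^2)^{1-N},\quad J_r(t)=\frac1\sigma\int u(t,x)\,\psi(|x|/r)\,dx,\quad \theta=\tfrac12\psi(2),\quad\theta'=4^{1-N}\theta .
$$

There is $r_1=r_1(N)\in(0,1/2)$ such that, for $r\le r_1$,

$$
J_r(t)\ge\theta'\quad\Longrightarrow\quad w(t,\rho)\ge c\rho^{2-N}\ \text{ for }r\le\rho\le r_1. \tag{15}
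$$

Indeed, define $L>2$ by $\psi(L)=\theta'/2$, and require $2Lr_1\le1$. The hypothesis gives $\mu(Lr)\ge\theta'/2$. Integrating the last inequality in (14) over $(\rho,2L\rho)$ yields $w(\rho)\ge(c-C\rho^2)\rho^{2-N}$. This proves (15) for small $r_1$.

*Claim.* One can choose $k$ and $r_0\le r_1$ so that, for each $r\le r_0$, there is $\kappa(r)>0$ with

$$
\theta'\le J_r(t)\le\theta\quad\Longrightarrow\quad J_r'(t)\ge\kappa(r)\qquad(t>0). \tag{16}
$$

Assume the left side of (16), and put $Z=(1-r^2)w(r)$. By (14) and (15),
$$cr^{2-N}\le Z\le Cr^{2-N}.$$
On $B_r$, compare $w$ with $w(r)\big(1-\frac{r^2-|x|^2}{2N}\big)$, which is a subsolution for $I-\Delta$ with the same boundary values. This gives $1+v\ge w\ge Z$. Hence

$$
\gamma(v)\le Z^{-k}\quad\text{on }B_r. \tag{17}
$$

For $2r\le\rho\le1$, Step A and (14) give the two bounds

$$
\begin{aligned}
1+v(\rho)&\le Z-c\mu(r)r^{2-N}+Cr^{3-N}\le Ze^{Cr-c\mu(r)},\\
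1+v(\rho)&\le C\rho^{2-N}\le CZ(r/\rho)^2 .
\end{aligned}
$$

Take $k=N+\ell$ and $r_0=\min\{r_1,1/\ell\}$, with $\ell\ge1$ to be fixed. Multiplying the $\ell$-th power of the first bound by the $N$-th power of the second, we obtain

$$
\gamma(v(\rho))\ge cZ^{-k}(\rho/r)^{2N}e^{c\ell\mu(r)}\qquad(2r\le\rho\le1), \tag{18}
$$

with $c$ independent of $\ell$.

The radial Laplacian of $\psi$ is

$$
\Delta\psi(s)=2N(N-1)(s^2-1)(1+s^2)^{-N-1}.
$$

It is at least $-C$ for $s\le1$, nonnegative for $s\ge1$, and at least $cs^{-2N}$ for $s\ge2$. Also, $J_r\le\theta$ implies $1-\mu(2r)\ge\frac12$.

Now apply Green's formula to $J_r'$. The boundary term is nonnegative because $\psi'\le0$. By (17) and (18),

$$
r^2Z^kJ_r'\ge\frac{Z^k}\sigma\int u\gamma(v)\,(\Delta\psi)(|x|/r)\,dx
\ge ce^{c\ell\mu(r)}-C\mu(r)\ge c+(c^2\ell-C)\mu(r).
$$

Fix $\ell\ge\max\{1,C/c^2\}$. Since $Z\le Cr^{2-N}$, the claim follows.

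**Step D. Conclusion.** Initially $J_{r_0}(0)\ge\psi(1)>\theta$. Suppose that $J_r\ge\theta$ at some time, with $r\le r_0$. At that time $J_{r/2}>4^{1-N}J_r\ge\theta'$. By (16), $J_{r/2}\ge\theta$ at the same time or at a later one.

By induction, there are times $t_j$ with $J_{2^{-j}r_0}(t_j)\ge\theta$. By (15), and since $N\ge4$,

$$
\|w(t_j)\|_2^2\ge c\int_{2^{-j}r_0}^{r_0}\rho^{3-N}\,d\rho\longrightarrow\infty .
$$

As $|v-w|\le1$ and $v$ is continuous, $v\notin L^\infty(0,\infty;L^2)$. ∎
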